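\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremEL}{Theorem A}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\def\fa{\mathfrak a}
\def\Z{\mathbb Z}
\def\AAA{\mathcal A}
\def\CC{\mathcal C}
\def\SSS{\mathcal S}
\def\TT{\mathcal T}
\def\OO{\mathcal O}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\USupp}{USupp}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Cone}{Cone}
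\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Subcategories of bounded level in derived categories of affine schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elagin and Lunts proved that the bounded derived category $D^b(R)$ of a connected commutative Noetherian ring has no proper nonzero thick subcategory with a strong generator. We remove the requirement that the generator lie in the subcategory. If an object $G$ builds a thick subcategory $\TT$ in a bounded number of steps, then it builds every complex supported on $\Supp\TT$. When $D^b(R)$ has a strong generator, we describe all such $G$. An excellent local domain is a complete intersection if and only if, for $\TT\ne0$, every such $G$ builds all of $D^b(R)$ in the same number of steps. We also answer a question of Elagin and Lunts: an excellent domain has a nonzero thick subcategory with nonzero annihilator if and only if it is not locally a complete intersection.
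\end{abstract}

\maketitle

\section{Introduction}

Strong generators of triangulated categories were introduced by Bondal and Van den Bergh in \cite{BVdB}. Write $\gen G_n$ for the class of objects obtained from $G$ by finite sums, shifts, direct summands and at most $n$ cones, and write $\gen G$ for the union of these classes. A triangulated category is \emph{regular} if it equals $\gen G_n$ for some $n$ and one of its objects $G$.

Let $R$ be a commutative Noetherian ring and $D^b(R)$ the bounded derived category of finitely generated $R$-modules. This category is regular for most rings of interest \cite{Ao}. Its subcategories are almost never regular, by the main result of A.\,Elagin and V.\,Lunts \cite[Theorem 1.1]{EL}:

\begin{theoremEL}
If $\Spec R$ is connected, then a regular thick subcategory of $D^b(R)$ is either $0$ or $D^b(R)$.
\end{theoremEL}

Before that, Oppermann and \v S\v tov\'\i\v cek \cite{OS} had treated subcategories containing all perfect complexes, and Steen and Stevenson \cite{SS} subcategories consisting of perfect complexes.

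Regularity of a thick subcategory $\TT$ combines two conditions: $\TT\subset\gen G_n$ and $G\in\TT$. In this paper we drop the second one. The result is expressed through the \emph{uniform support} $\USupp\TT$. It consists of the primes $\p$ for which no single element of $R\setminus\p$ annihilates all the objects $N\otimes K(\p)$, $N\in\TT$, where $K(\p)$ is the Koszul complex. It contains the usual support $\Supp\TT$.

\begin{theorem}[=Theorem \ref{th_main}]\label{intro_1}
Let $R$ be a commutative Noetherian ring, $\TT\subset D^b(R)$ a thick subcategory and $G\in D^b(R)$ any object.
\begin{enumerate}
\item If $\TT\subset\gen G_n$, then $k(\p)\in\gen{G_\p}_n$ for all $\p\in\USupp\TT$, and $\gen G$ contains every object of $D^b(R)$ supported on $\Supp\TT$.
\item Suppose that $D^b(R)$ is regular. Then $\TT\subset\gen G_n$ for some $n$ if and only if $k(\p)\in\gen{G_\p}$ for all $\p\in\USupp\TT$.
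\end{enumerate}
\end{theorem}

Theorem A follows in a few lines from the case $G\in\TT$ of part (1). The proof in \cite{EL} goes through a representability theorem. Ours uses the converse of the Ghost Lemma found in \cite{OS}, together with infinite products.

The strongest conclusion one could ask for is that $\gen G_n=D^b(R)$ as soon as $\gen G_n$ contains a nonzero triangulated subcategory. This conclusion is known when $\gen G_n$ contains all perfect complexes, see \cite{OS,LO}. We determine the excellent local domains for which it always holds.

\begin{theorem}[=Theorems \ref{th_ci} and \ref{th_nonci}]\label{intro_2}
Let $(R,\m,k)$ be a Noetherian local ring.
\begin{enumerate}
\item If $R$ is a complete intersection and $\gen G_n$ contains a nonzero triangulated subcategory, then $\gen G_n=D^b(R)$.
\item If $R$ is an excellent domain and not a complete intersection, then some $\gen G_n$ with $\Supp G\ne\Spec R$ contains a nonzero thick subcategory. If moreover $R_\p$ is a complete intersection for all $\p\ne\m$, one can take $G=k$.
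\end{enumerate}
\end{theorem}

Part (2) rests on the solution of a problem left open at the end of Section 3 of \cite{EL}. Elagin and Lunts ask whether there is a Noetherian domain $R$, a nonzero triangulated subcategory $\TT\subset D^b(R)$ and a nonzero $f\in R$ which annihilates the cohomology of all objects of $\TT$. The answer is yes, and we find all excellent domains where this happens.

\begin{theorem}[see Theorem \ref{th_question}]\label{intro_3}
For an excellent domain $R$, such $\TT$ and $f$ exist if and only if $R$ is not locally a complete intersection.
\end{theorem}

For instance, if the field $k$ has characteristic different from $2$ and $R=k[\tau^3,\tau^4,\tau^5]$, then $\tau^7$ annihilates the whole thick subcategory generated by $R/(\tau^3,\tau^4)$. Theorem \ref{intro_3} does not extend to all Noetherian domains, see Example \ref{ex_lech}.

The closest earlier result is the theorem of Pollitz \cite{Po}, completing work of Dwyer, Greenlees and Iyengar \cite{DGI}: $R$ is locally a complete intersection if and only if every nonzero thick subcategory of $D^b(R)$ contains a nonzero perfect complex. See also \cite{BGP}. Over a domain, a thick subcategory with nonzero annihilator contains no nonzero perfect complex. So the ``only if'' part of Theorem \ref{intro_3} follows from these papers, while the ``if'' part strengthens Pollitz's theorem for excellent domains.

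Section \ref{s_prelim} fixes notation and lists the results that we quote. Section \ref{s_level} contains the proofs of Theorems \ref{intro_1} and \ref{intro_2}(1). In Section \ref{s_ann} we construct subcategories with large annihilator over complete local rings. The remaining statements are deduced in Section \ref{s_exc}.

\section{Notation, definitions and background material}\label{s_prelim}

\subsection{Generation}
The ring $R$ is always commutative and Noetherian, and $k(\p)$ is its residue field at $\p$. We view $D^b(R)$ inside the unbounded derived category $D(R)$ of all modules. Subcategories are strictly full. In Sections \ref{s_prelim} and \ref{s_level} the symbol $\otimes$ means $\otimes_R^L$.

As in \cite{EL}, the index in $\gen G_n$ counts cones. Thus $\gen G_0$ consists of the summands of finite sums of shifts of $G$, and $\gen G_n$ consists of the summands of extensions of an object of $\gen G_0$ by an object of $\gen G_{n-1}$. The cone of a morphism from an object of $\gen G_i$ to an object of $\gen G_j$ lies in $\gen G_{i+j+1}$.

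A class of objects is \emph{$G$-bounded} if it is contained in some $\gen G_n$. Since $\gen G_n$ is closed under summands, it contains a triangulated subcategory if and only if it contains its thick closure. Thick subcategories of $D^b(R)$ are stable under tensoring with perfect complexes.

We write $K(\fa)$ for the Koszul complex on a finite set of generators of an ideal $\fa$. The Hopkins--Neeman theorem \cite[Lemma 1.2]{Ne} says that for perfect complexes $P,P'$
\begin{equation}\label{eq_HN}
\Supp P'\subset\Supp P\quad\Longrightarrow\quad P'\in\gen P_l\ \text{ for some } l.
\end{equation}
Then $N\otimes P'\in\gen{N\otimes P}_l$ for all $N$, with the same $l$. For this reason the choice of generators of $\fa$ will not matter.

\subsection{Annihilators and supports}
An element $s\in R$ \emph{annihilates} an object $N$ if $s\cdot1_N=0$. In that case $N$ is a summand of $N\otimes K(s)$. If $s$ and $s'$ annihilate two vertices of a triangle, then $ss'$ annihilates the third \cite[Lemma 4.4]{EL}. The elements that annihilate all objects of a class $\SSS$ form an ideal $\ann\SSS$.

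Let $F\to M$ be a resolution of $M\in D^b(R)$ by finite free modules, and let $\sigma^{\ge-l}F$ be its stupid truncation. The quotient $F/\sigma^{\ge-l}F$ lives in degrees $<-l$, so
\begin{equation}\label{eq_trunc}
\Hom(M,Y)\xrightarrow{\sim}\Hom(\sigma^{\ge-l}F,Y)\quad\text{if } H^i(Y)=0\text{ for all } i\le-l.
\end{equation}

\begin{lemma}\label{l_ann}
Let $\SSS\subset D^b(R)$ be a class stable under tensoring with perfect complexes. If $s$ annihilates the cohomology of all objects of $\SSS$, then $s\in\ann\SSS$.
\end{lemma}
\begin{proof}
By \eqref{eq_trunc}, for $N\in\SSS$ there is a perfect $P$ with $\Hom(N,N)\cong\Hom(P,N)=H^0(N\otimes P^\vee)$.
\end{proof}

\begin{definition}
For a thick subcategory $\TT\subset D^b(R)$ and a perfect complex $P$, let $\TT\otimes P$ be the class of objects $N\otimes P$ with $N\in\TT$. Put
$$\Supp\TT=\bigcup_{N\in\TT}\Supp N,\qquad \USupp\TT=\{\p\mid \ann(\TT\otimes K(\p))\subset\p\}.$$
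\end{definition}

\begin{lemma}\label{l_usupp}
The set $\USupp\TT$ contains $\Supp\TT$, and its closure is $V(\ann\TT)$.
\end{lemma}
\begin{proof}
If $N_\p\ne0$, then $(N\otimes K(\p))_\p\ne0$ by Nakayama's lemma. This gives the first claim. The inclusion $\USupp\TT\subset V(\ann\TT)$ is clear.

Let $\p$ be minimal over $\ann\TT$, so that $s\p^j\subset\ann\TT$ for some $s\notin\p$ and $j\ge1$. Each $N\in\TT$ is a summand of $N\otimes K(s\p^j)$, and $K(s\p^j)\in\gen{K(s)\oplus K(\p)}_l$ for some $l$. So if $s'$ annihilates $\TT\otimes K(\p)$, then $(ss')^{l+1}\in\ann\TT\subset\p$, whence $s'\in\p$.
\end{proof}

\subsection{Complete intersections and excellent rings}\label{ss_facts}
A local ring is a \emph{complete intersection} if its completion is the quotient of a regular local ring by a regular sequence. A ring is \emph{lci} if all its local rings are complete intersections. We use the following results.
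\begin{enumerate}
\item[(F1)] If $R$ is lci, every nonzero thick subcategory of $D^b(R)$ contains a nonzero perfect complex \cite{DGI,Po}.
\item[(F2)] A local complete intersection is lci. If $R$ is lci and $R\to R'$ is a flat map of Noetherian rings with regular fibres, then $R'$ is lci \cite{Av1}.
\item[(F3)] If $Q$ is regular local and $I\subset Q$ is an ideal of height $h$ minimally generated by $h+1$ elements, then $Q/I$ is not Gorenstein \cite{Ku}.
\item[(F4)] The completion of an excellent local domain is reduced and equidimensional \cite[7.8.3]{EGA}.
\item[(F5)] If $R$ is quasi-excellent of finite Krull dimension, then $D^b(R)$ is regular \cite{Ao}.
\end{enumerate}

\section{Subcategories of bounded level}\label{s_level}

The goal of this section is the following theorem.

\begin{theorem}\label{th_main}
Let $\TT\subset D^b(R)$ be a thick subcategory and $G\in D^b(R)$.
\begin{enumerate}
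\item If $\TT\subset\gen G_n$, then $k(\p)\in\gen{G_\p}_n$ for all $\p\in\USupp\TT$, and $\gen G$ contains every $M\in D^b(R)$ with $\Supp M\subset\Supp\TT$.
\item Conversely, let $k(\p)\in\gen{G_\p}$ for all $\p\in\USupp\TT$. If $\TT$ is $E$-bounded for some $E\in D^b(R)$, as it is when $D^b(R)$ is regular, then $\TT$ is $G$-bounded.
\end{enumerate}
\end{theorem}

Let us first see why this contains Theorem A. Suppose $\TT=\gen G_n$ and put $\fa=\ann G$. By part (1), $\TT$ consists of all complexes supported on $V(\fa)$. The ideal $\fa^{n+1}$ annihilates $\TT$, and $R/\fa^{2n+2}\in\TT$. So $\fa^{n+1}$ is an idempotent ideal, and $V(\fa)$ is open and closed.

For the proof, write
$$J_n(M)=\{s\in R\mid s\cdot1_M\text{ factors through an object of }\gen G_n\}.$$
This is an ideal, and it contains $1$ if and only if $M\in\gen G_n$. It plays a role similar to that of the $f$-approximations in \cite[Section 4]{EL}.

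A morphism $\phi$ is \emph{$G$-coghost} if $\Hom(\phi,G[j])=0$ for all $j$. By the Ghost Lemma \cite[Lemma 4.2]{EL}, applied in the opposite category, a composite $\phi$ of $n+1$ such morphisms satisfies $\Hom(\phi,Y)=0$ for all $Y\in\gen G_n$. The next lemma is the converse proved by Oppermann and \v S\v tov\'\i\v cek \cite{OS}, with scalars added; the proof follows their truncation argument. For the use of that converse in localization questions see Letz \cite{Let}.

\begin{lemma}\label{l_ghost}
Let $M,G\in D^b(R)$ and $n\ge0$. There are $G$-coghost morphisms of perfect complexes $P_{n+1}\to\dots\to P_0$ and a morphism $P_0\to M$ such that the annihilator of the composite $P_{n+1}\to M$ is $J_n(M)$. Moreover, $M_\p\in\gen{G_\p}_n$ if and only if $J_n(M)\not\subset\p$.
\end{lemma}
\begin{proof}
Let the cohomology of $G$ and $M$ lie in degrees $[-e,e]$, and put $l_i=(n+2-i)(2e+1)$. Starting from $M_0=M$, choose triangles $M_{i+1}\to M_i\to G_i$ for $0\le i\le n$, where $G_i\in\gen G_0$ and every morphism $M_i\to G[j]$ with $j\le l_{i+1}+e$ factors through $G_i$. This is possible because the modules $\Hom(M_i,G[j])$ are finitely generated and vanish for $j\ll0$.

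Represent $M_{i+1}\to M_i$ by chain maps between resolutions $F_i$ by finite free modules. They restrict to the subcomplexes $P_i=\sigma^{\ge-l_i}F_i$. If $j\le l_{i+1}+e$, then any morphism $P_i\to G[j]$ extends to $M_i$ by \eqref{eq_trunc}, and so vanishes on $P_{i+1}$. If $j>l_{i+1}+e$, then $\Hom(P_{i+1},G[j])=0$. Hence $P_{i+1}\to P_i$ is $G$-coghost.

If $s$ kills $P_{n+1}\to M$, then by \eqref{eq_trunc} it kills $M_{n+1}\to M$. So $s\cdot1_M$ factors through the cone of the latter morphism, which lies in $\gen G_n$. Conversely, $J_n(M)$ kills the composite by the Ghost Lemma.

Coghost morphisms stay coghost after localization. So if $M_\p\in\gen{G_\p}_n$, the composite vanishes at $\p$, and $J_n(M)\not\subset\p$. The reverse implication is clear.
\end{proof}

\begin{lemma}\label{l_factor}
\begin{enumerate}
\item If $s\in J_i(M)$ and $M\otimes K(s)\in\gen G_j$, then $M\in\gen G_{i+j+1}$.
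\item If $a\in J_i(A)$, $b\in J_j(B)$ and $\phi\colon A\to B$ is a morphism, then $(ab)^2\in J_{i+j+1}(\Cone\phi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Write $s\cdot1_M$ as $M\xrightarrow{\iota}M'\xrightarrow{\pi}M$ with $M'\in\gen G_i$. The homotopy pushout $Y$ of $\iota$ and $s\cdot1_M$ sits in a triangle $M'\to Y\to M\otimes K(s)$. The pair $(\pi,1_M)$ induces a retraction $Y\to M$.

2. Choose factorizations $a=\pi_A\iota_A$ and $b=\pi_B\iota_B$ through $A'\in\gen G_i$ and $B'\in\gen G_j$, and put $\phi'=\iota_B\phi\pi_A$. The pairs $(\iota_A,a\iota_B)$ and $(b\pi_A,\pi_B)$ are morphisms of arrows $\phi\to\phi'\to\phi$. Complete them to morphisms of triangles. Their composite has the form $(ab,ab,\gamma)$, where $\gamma$ factors through $\Cone\phi'\in\gen G_{i+j+1}$. Since $(0,0,\gamma-ab)$ is an endomorphism of a triangle, $(\gamma-ab)^2=0$. Thus $(ab)^2=\gamma(2ab-\gamma)$ factors through $\Cone\phi'$.
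\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
1. Let $\p\in\USupp\TT$. Apply Lemma \ref{l_ghost} to $M=R/\p$ and let $\phi\colon P_{n+1}\to P_0$ be the composite. Consider the class
$$\CC=\{Y\in D(R)\mid\Hom(\phi,Y[j])=0\text{ for all }j\}.$$
It contains $\gen G_n$, hence $\TT$. It is closed under shifts, summands and products. Since $P_0$ and $P_{n+1}$ are perfect, it is also closed under filtered colimits of complexes.

By Lemma \ref{l_ann}, for every $s\notin\p$ there are $N_s\in\TT$ and $\nu_s\in H^0(N_s\otimes K(\p))$ with $s\nu_s\ne0$. Put $Y=\prod_sN_s$. The element $(\nu_s)_s$ of $H^0(Y\otimes K(\p))$ survives localization at $\p$, so $Y\otimes K(\p)_\p\ne0$. As $K(\p)_\p\in\gen{k(\p)}$, we get $Y\otimes k(\p)\ne0$. This is a complex of $k(\p)$-vector spaces, so it has a shift of $k(\p)$ as a summand.

For perfect $P$ we have $Y\otimes P=\prod_s(N_s\otimes P)\in\CC$. A free resolution of $k(\p)$ over $R$ is a directed union of bounded subcomplexes of finite free modules. Hence $Y\otimes k(\p)\in\CC$, and so $k(\p)\in\CC$. Therefore $P_{n+1}\to R/\p$ vanishes after localization at $\p$. By Lemma \ref{l_ghost}, $J_n(R/\p)\not\subset\p$ and $k(\p)\in\gen{G_\p}_n$.

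For the second assertion it suffices to show that $R/\p\in\gen G$ for $\p\in\Supp\TT$. This set is closed under specialization, so by Noetherian induction we may assume the claim for all primes strictly containing $\p$. Take $s\in J_n(R/\p)\setminus\p$. Then $R/\p\otimes K(s)=R/(\p+sR)$ lies in $\gen G$, and Lemma \ref{l_factor}(1) applies.

2. Suppose that $\TT$ is not $G$-bounded. Let $\p$ be maximal among the ideals $\fa$ for which $\TT\otimes K(\fa)$ is not $G$-bounded. It is a proper ideal. It is prime, because for $ab\in\p$ we have $K(\p)\in\gen{K(\p+aR)\oplus K(\p+bR)}$ by \eqref{eq_HN}.

We claim that there are $s\notin\p$ and $i$ such that $s\in J_i(M)$ for all $M\in\TT\otimes K(\p)$. If $\p\notin\USupp\TT$, take $s\notin\p$ in the annihilator of this class. Otherwise put $E'=E\otimes K(\p)$. Then $E'_\p\in\gen{k(\p)}\subset\gen{G_\p}$, so by Lemma \ref{l_ghost} some $J_j(E')$ contains an element $s_0\notin\p$. The class $\TT\otimes K(\p)$ is $E'$-bounded. Hence a bounded number of applications of Lemma \ref{l_factor}(2) proves the claim, with $s$ a power of $s_0$.

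By maximality of $\p$, the class $\TT\otimes K(\p)\otimes K(s)$ is $G$-bounded. By Lemma \ref{l_factor}(1) so is $\TT\otimes K(\p)$, a contradiction.
\end{proof}

Over a complete intersection the same method gives the best possible conclusion.

\begin{theorem}\label{th_ci}
Let $(R,\m)$ be a local complete intersection and $G\in D^b(R)$. If $\gen G_n$ contains a nonzero triangulated subcategory, then $\gen G_n=D^b(R)$.
\end{theorem}
\begin{proof}
By (F1) and \eqref{eq_HN}, $\gen G_n$ contains all perfect complexes supported at $\m$. Let $M\in D^b(R)$, and let $\phi\colon P_{n+1}\to P_0$ be the composite given by Lemma \ref{l_ghost}. It suffices to show that $\phi=0$.

Suppose $\phi\ne0$ and let $x\in\m$. By Krull's intersection theorem $\phi$ is not divisible by some power $x^j$. So its composite with $P_0\to P_0\otimes K(x^j)$ is nonzero. Repeating this for a set of generators of $\m$, we obtain a perfect complex $P$ supported at $\m$ with $\Hom(\phi,P)\ne0$. This contradicts the Ghost Lemma.
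\end{proof}

\section{Thick subcategories with nonzero annihilator}\label{s_ann}

This section is devoted to the following result.

\begin{theorem}\label{th_ann}
Let $(R,\m,k)$ be a complete, reduced, equidimensional local ring which is not a complete intersection. There are $j>0$ and a morphism $a\colon k\to k[j]$ whose cone $M$ has the following property: $\ann\gen M\not\subset\p$ for every prime $\p$ such that $R_\p$ is a complete intersection.
\end{theorem}

Note that $M\ne0$ since $j>0$. We begin with an example that already answers the question of Elagin and Lunts. It is independent of the general proof.

\begin{example}
Let $R=k[\tau^3,\tau^4,\tau^5]$, where $k$ is a field of characteristic different from $2$, and let $M=R/(\tau^3,\tau^4)=k\oplus k\tau^5$. The matrix
$$\partial=\begin{pmatrix}\tau^5&\tau^4&-2\tau^3\\ \tau^6&\tau^5&-2\tau^4\\ \tau^7&\tau^6&-2\tau^5\end{pmatrix}$$
has square zero. Let $X$ be the complex with $R^3$ in every degree and differential $\partial$. The ordinary tensor product $X\otimes_R-$ takes bounded acyclic complexes to acyclic ones, so it defines an exact functor $D^b(R)\to D(R)$. On $M^3$ the matrix $\partial$ acts as $\tau^5\diag(1,1,-2)$. Hence this functor vanishes on $M$, and therefore on $\gen M$.

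The column $(\tau^3,-\tau^4,0)^T$ and the row $(\tau^4,-\tau^3,0)$ define chain maps $R\to X\to R$ with composite $2\tau^7$. Tensoring them with $N\in\gen M$ shows that $\tau^7$ annihilates $N$.
\end{example}

In general we again look for an exact functor which kills $M$ and through which multiplication by a fixed element factors. It will exist only locally on a modification of $\Spec R$. The construction draws on the cohomology operators behind support varieties (see \cite{Av2,Po}) and on the twisted differentials familiar from matrix factorizations.

For the rest of the section $R$ is as in Theorem \ref{th_ann}. Write $R=Q/I$ with $(Q,\n,k)$ regular local. All minimal primes of $I$ have the same height $h$. Gradings are now homological, and tensor products are derived only where indicated.

\subsection{The Tate resolution}
Let $A=Q\langle X_1,X_2,\dots\rangle\to R$ be a Tate resolution \cite[Section 6]{Av2}. Here $X_i$ is a finite set of variables of degree $i$, exterior for odd $i$ and with divided powers for even $i$. Put $A^{(i)}=Q\langle X_1,\dots,X_i\rangle$. We choose the variables so that $dX_1$ minimally generates $I$ and, for $i\ge2$, the classes of $dX_i$ minimally generate $H_{i-1}(A^{(i-1)})$. The algebra $A$ is a strictly graded commutative dg algebra with divided powers.

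Since $R$ is not a complete intersection, $|X_1|\ge h+1$. The case of equality needs the next lemma. For Cohen--Macaulay $R$ it follows from (F3) and a theorem of Kimura \cite[Theorem 7.1]{Ki} on a question of Jorgensen and Leuschke \cite{JL}. We give a proof that covers all cases.

\begin{lemma}\label{l_aci}
Suppose $|X_1|=h+1$. Let $R^{b_1}\xrightarrow{\phi}R^{b_0}\to\omega\to0$ be a minimal presentation of $\omega=H_1(A^{(1)})$. Then $b_1>b_0$.
\end{lemma}
\begin{proof}
The algebra $A^{(1)}$ is a Koszul complex. By \cite[Theorem 1.6.16]{BH}, $H_i(A^{(1)})=0$ for $i\ge2$, and $\omega\cong\Ext_Q^h(R,Q)\cong\Hom_Q(R,Q/\fa)$, where $\fa\subset I$ is generated by a regular sequence of length $h$. So $\omega$ is the canonical module. It has rank one, and $\depth\omega_\q\ge\min(2,\dim R_\q)$ for all primes $\q$.

Assume $b_1\le b_0$. We first show that $\ker\phi$ is zero or isomorphic to $\omega$. If $b_1<b_0$, then $b_1=b_0-1$ and $\phi$ is generically injective, hence injective.

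Let $b_1=b_0=b$ and let $\psi$ be the adjugate matrix of $\phi$. Since $R$ is reduced and $\phi$ has rank $b-1$, we have $\det\phi=0$. So $\phi$ and $\psi$ form a $2$-periodic complex $F$, which is exact at the minimal primes. The map $\omega\to\ker\phi$ induced by $\psi$ is generically bijective, hence injective. Thus one homology module of $F$ is zero, and the other is the cokernel $V$ of this map.

Suppose $V\ne0$ and let $\q$ be minimal in its support. Then $\dim R_\q\ge1$, and $(\ker\phi)_\q$ has positive depth. It follows that $\depth\omega_\q=1$, and so $\dim R_\q=1$. For a finite $R_\q$-module $Y$, let $\delta(Y)$ be the difference between the lengths of the two homology modules of $F\otimes_RY$. This Herbrand difference is additive in exact sequences and vanishes on modules of finite length. The normalization $S$ of $R_\q$ is finite, so $\delta(R_\q)=\delta(S)$.

The ring $S$ is a product of principal ideal domains. Over each factor, in suitable bases,
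$$\phi=\diag(e_1,\dots,e_{b-1},0),\qquad\psi=(\text{unit})\cdot\diag(0,\dots,0,e_1\cdots e_{b-1}),$$
with all $e_i\ne0$. Hence $\delta(S)=0$, which contradicts $V_\q\ne0$. So $\ker\phi\cong\omega$.

Suppose now that $R$ is Cohen--Macaulay. If $\ker\phi=0$, then $\omega$ is maximal Cohen--Macaulay of finite projective dimension. So it is free, contrary to (F3). If $\ker\phi\cong\omega$, then $0\to\omega\to R^{b_1}\to\im\phi\to0$ splits, because $\im\phi$ is maximal Cohen--Macaulay. This contradicts minimality.

Suppose finally that $R$ is not Cohen--Macaulay, so $\pd_QR\ge h+1$. Since $A^{(1)}$ is a free complex of length $h+1$, the triangle $\omega[1]\to A^{(1)}\to R$ gives $\pd_Q\omega<\pd_QR$. That is, $\depth\omega>e:=\depth R$. So $H^i_\m$ vanishes on the kernel and on the cokernel of $\phi$ for $i\le e$, and therefore $H^e_\m(\phi)$ is injective. But $\phi$ has entries in $\m$, so it kills the socle of the Artinian module $H^e_\m(R)^{b_1}$. Hence $b_1=0$ and $\omega$ is free, which contradicts $\depth\omega>e$.
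\end{proof}

Put
$$m=1\ \text{ if }|X_1|\ge h+2,\qquad m=3\ \text{ if }|X_1|=h+1.$$
Let $X_m=\{x_1,\dots,x_c\}$. We have $A_m=\bigoplus_iQx_i\oplus A^{(m-1)}_m$. Let $\lambda=(\lambda_1,\dots,\lambda_c)\colon A_m\to Q^c$ be the projection onto the first summand, and let $W\subset R^c$ be the image of $\lambda d\colon A_{m+1}\otimes_QR\to R^c$.

\begin{lemma}\label{l_W}
One has $\lambda d(A_{m+1})\subset\n Q^c$. If $R_\p$ is a complete intersection, then $W_\p$ is a direct summand of $R_\p^c$ of rank at least $2$.
\end{lemma}
\begin{proof}
Put $L=I$ if $m=1$, and $L=H_2(A^{(2)})$ if $m=3$. As $H_m(A)=0$, the module $\lambda d(A_{m+1})$ consists of all relations between the minimal generators $dx_i$ of $L$. This proves the first claim, and shows that $R^c/W=L\otimes_QR$.

If $m=1$, then $(I/I^2)_\p$ is free of rank $h$. So $W_\p$ is a summand of rank $c-h\ge2$.

If $m=3$, the inclusion $A^{(1)}\subset A^{(2)}$ gives an exact sequence
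$$0=H_2(A^{(1)})\to L\to R^{X_2}\to\omega\to0.$$
So $L$ is the first syzygy of $\omega$, and $c=b_1$. Since $\omega_\p\cong R_\p$, the module $L_\p$ is free of rank $b_0-1$. Thus $W_\p$ is a summand of rank $b_1-b_0+1$, which is at least $2$ by Lemma \ref{l_aci}.
\end{proof}

\subsection{The object $M$}
Let $k\langle\epsilon\rangle=k\oplus k\epsilon$ be the exterior algebra with $\deg\epsilon=m$ and zero differential. For $1\le i\le c$, define $A\to k\langle\epsilon\rangle$ as reduction modulo $\n$ in degree $0$, as $v\mapsto\lambda_i(v)\epsilon$ in degree $m$, and as zero in the other degrees. This is a homomorphism of dg algebras, by Lemma \ref{l_W} and because $\lambda$ kills products of elements of positive degree. We obtain an exact sequence of dg $A$-modules
\begin{equation}\label{eq_ai}
0\to k\epsilon\to k\langle\epsilon\rangle\to k\to0.
\end{equation}
Through the equivalence $D(A)\simeq D(R)$ it defines a class $a_i\in\Ext_R^{m+1}(k,k)$.

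Choose a form $\Theta\in Q[T_1,\dots,T_c]$ of degree $\ell\ge1$ whose reduction modulo $\n$ does not vanish identically on any line of $\mathbb P^{c-1}_{\bar k}$. Such forms exist. Indeed, lines form a family of dimension $2c-4$ and each imposes $\ell+1$ conditions, so a general form of large degree works if $k$ is infinite. If $k$ is finite, take the product of the Galois conjugates of such a form over $\bar k$. The condition on lines then holds over every extension field of $k$.

Order the factors of each monomial in any way, and put
$$a=\Theta(a_1,\dots,a_c)\colon k\to k[\ell(m+1)],\qquad M=\Cone(a).$$

\subsection{A modification of $\Spec R$}
Fix a prime $\p$ such that $R_\p$ is a complete intersection. Choose $t\in R\setminus\p$ such that $W_t$ contains a rank $2$ direct summand of $R_t^c$, and fix that summand. If $m=3$, we also require $d(A_2\otimes_QR_t)$ to be a rank $1$ direct summand of $A_1\otimes_QR_t=R_t^{h+1}$. This can be arranged, since the quotient is $(I/I^2)_t$.

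These summands give a section, over $\Spec R_t$, of $\mathrm{Gr}(2,c)_R$ if $m=1$ and of $\mathrm{Gr}(2,c)_R\times_R\mathbb P^h_R$ if $m=3$. Let $Z$ be the reduced closure of this section. Then $Z\to\Spec R$ is projective and is an isomorphism over $\Spec R_t$, and $t$ is a nonzerodivisor on $\OO_Z$. Call an affine open subset of $Z$ \emph{small} if the tautological subbundles and quotient bundles are free on it.

Theorem \ref{th_ann} will follow from the next proposition.

\begin{prop}\label{p_chart}
Let $\Spec B\subset Z$ be small. Then one power of $t$ annihilates the homology of $N\otimes^L_QB$ for all $N\in\gen M$.
\end{prop}

We prepare its proof. Let $g',g''\in B^c$ be a basis of the tautological rank $2$ bundle. The locus in $Z$ where $\Theta$ vanishes identically on the fibre of this bundle is closed. By the choice of $\Theta$ it misses the fibre of $Z$ over $\m$, so by properness it is empty. Hence, for indeterminates $v',v''$ and $g=v'g'+v''g''$, the ring
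$$C=B[v',v''][\Theta(g)^{-1}]$$
is faithfully flat over $B$. This is the step that needs rank $2$ in Lemma \ref{l_W}. We have obtained $g=(g_1,\dots,g_c)\in C^c$ with
\begin{equation}\label{eq_g}
\Theta(g)\in C^\times,\qquad g\in\lambda d(A_{m+1}\otimes_QC_t),
\end{equation}
and $t$ is a nonzerodivisor in $C$.

If $m=1$, put $\AAA=A\otimes_QC$. If $m=3$, choose a basis $\xi_0,\dots,\xi_h$ of $A_1\otimes_QC$ in which $\xi_0$ generates the tautological line bundle, so that $d(A_2\otimes_QC_t)=C_t\xi_0$. The $\xi_j$ are cycles because $IC=0$. In this case put
$$\AAA=(A\otimes_QC)\langle z_1,\dots,z_h\rangle,\qquad dz_j=\xi_j,$$
where the $z_j$ are divided power variables of degree $2$. In both cases $\AAA$ is free over $C$, so $\AAA\subset\AAA_t$.

\begin{lemma}\label{l_y}
There is a cycle $y\in\AAA_m$ of the form
$$y=\sum_ig_ix_i\quad(m=1),\qquad y=\sum_ig_ix_i-\sum_{j=1}^h\kappa_j\xi_0z_j,\ \ \kappa_j\in C\quad(m=3),$$
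such that $y=d\eta$ for an element $\eta$ of degree $m+1$ in the ideal $A_{>0}\AAA_t$.
\end{lemma}
\begin{proof}
Put $x=\sum g_ix_i$. By \eqref{eq_g} there is $w\in A_{m+1}\otimes_QC_t$ with $\lambda dw=g$. If $m=1$, take $\eta=w$.

Let $m=3$. Since $A^{(2)}_3=A_1A_2$, we can write
$$dw=x+\sum_{j=0}^h\xi_j\beta_j,\qquad\beta_j\in A_2\otimes_QC_t,\qquad d\beta_j=\kappa_j\xi_0,\quad\kappa_j\in C_t.$$
Applying $d$ gives $dx=\sum_{j\ge1}\kappa_j\xi_j\xi_0$. The left side lies in $A_2\otimes_QC$, and the elements $\xi_j\xi_0$, $j\ge1$, are part of a basis of this module. So $\kappa_j\in C$ for $j\ge1$.

Choose $\gamma\in A_2\otimes_QC_t$ with $d\gamma=\xi_0$. Then $d(\gamma\beta_0-\kappa_0\gamma^{(2)})=\xi_0\beta_0$. Therefore
$$\eta=w-\gamma\beta_0+\kappa_0\gamma^{(2)}-\sum_{j\ge1}z_j\beta_j$$
satisfies $d\eta=y$. In particular $dy=0$.
\end{proof}

\subsection{A functor which kills $M$}
Call a dg $A^{(m)}$-module $F$ \emph{good} if its components $F_i$ are free over $Q$ and vanish for $i\ll0$. Every dg $A^{(m)}$-module with homology bounded below has a good semifree resolution. For good $F$ put
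$$F'=F\otimes_QC\quad(m=1),\qquad F'=(F\otimes_QC)\langle z_1,\dots,z_h\rangle\quad(m=3).$$
The element $y$ acts on $F'$. Let $u$ be a variable of degree $-m-1$. Define a complex of $C$-modules $\Phi(F)$ by
$$\Phi(F)_n=\prod_{i\in\Z}F'_{n+(m+1)i}\,u^i,\qquad\text{with differential }d+uy.$$
This is a differential because $y$ is an odd cycle with $y^2=0$. The elements of $\Phi(F)$ are Laurent series in $u$.

The functor $\Phi$ is $Q$-linear and respects shifts, cones and homotopies. Suppose that $F$ is acyclic. Then it is contractible over $Q$, so $F\otimes_QC$ is acyclic. Filtering by the degree in the $z_j$, we see that $F'$ is acyclic. A cycle in $\Phi(F)$ can now be written as a boundary one power of $u$ at a time, starting from the lowest. So $\Phi(F)$ is acyclic.

Thus $\Phi$ descends to the derived category of dg $A^{(m)}$-modules with homology bounded below. Composing with restriction along $A^{(m)}\to R$, we get a $Q$-linear exact functor $\Phi\colon D^b(R)\to D(C)$. It can be computed from any good model.

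\begin{lemma}\label{l_vanish}
The functor $\Phi$ vanishes on $\gen M$.
\end{lemma}
\begin{proof}
Let $K\to k$ be the Koszul resolution over $Q$. It has divided powers and no homology in positive degrees. So, one variable at a time, we can construct a homomorphism of dg $Q$-algebras $\rho\colon A^{(m)}\to K$. Define $\rho_i\colon A^{(m)}\to K\langle\epsilon\rangle=K\oplus\epsilon K$ by
$$\rho_i=\rho\ \text{ on }A^{(m-1)},\qquad\rho_i(x_j)=\rho(x_j)+\delta_{ij}\epsilon.$$
This commutes with differentials because $dx_j\in A^{(m-1)}$. With the module structure given by $\rho_i$, the sequence $0\to\epsilon K\to K\langle\epsilon\rangle\to K\to0$ is a good model of \eqref{eq_ai}. Its outer terms do not depend on $i$.

As a graded module, $\Phi(K\langle\epsilon\rangle)=\Phi(K)\oplus\Phi(\epsilon K)$. By the formula for $y$ in Lemma \ref{l_y}, the only off-diagonal component of the differential is multiplication by $g_iu\epsilon$. Multiplication by $u\epsilon$ is a bijection $\Phi(K)\to\Phi(\epsilon K)$. Hence $\Phi(a_i)=g_i\mu$ for an isomorphism $\mu\colon\Phi(k)\to\Phi(k)[m+1]$ independent of $i$.

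It follows that $\Phi(a)=\Theta(g)\mu^\ell$, which is an isomorphism by \eqref{eq_g}. So $\Phi(M)=0$. The kernel of an exact functor is thick, and the lemma follows.
\end{proof}

\subsection{End of the proof}
It remains to remove the twist $uy$ at the cost of a fixed power of $t$.

\begin{proof}[Proof of Proposition \ref{p_chart}]
Put $r=\pd_QR$ and $\bar A=A/(A_{>r}+dA_{r+1})$. This is a dg algebra, free over $Q$, and the maps $A\to\bar A\to R$ are quasi-isomorphisms. The dg algebra $\bar\AAA=\bar A\otimes_A\AAA$ is free over $C$, so $\bar\AAA\subset\bar\AAA_t$.

The element $\eta$ of Lemma \ref{l_y} is a sum of terms $\alpha$ and $\alpha z_j$, where $\alpha\in A\otimes_QC_t$ has positive even degree. Hence its divided power $\eta^{(i)}$ lies in $A_{\ge i}\AAA_t$, and maps to zero in $\bar\AAA_t$ for $i>r$. So
$$e_\pm=\sum_{i\ge0}(\pm u)^i\eta^{(i)}\in\bar\AAA_t[u]$$
are polynomials in $u$. They have degree zero and satisfy $de_\pm=\pm uye_\pm$ and $e_+e_-=1$. Choose $q$ such that $t^qe_\pm\in\bar\AAA[u]$.

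Let $N\in\gen M$, and let $F$ be a bounded below semifree resolution of $N$ over $\bar A$. It is good as an $A^{(m)}$-module, and $F'=\bar\AAA\otimes_{\bar A}F$ is a dg $\bar\AAA$-module. Let $\Phi_0(F)$ be the graded module $\Phi(F)$ with the untwisted differential $d$. We have chain maps
$$\Phi_0(F)\xrightarrow{t^qe_-}\Phi(F)\xrightarrow{t^qe_+}\Phi_0(F)$$
with composite $t^{2q}$. The middle complex is acyclic by Lemma \ref{l_vanish}, and $F'$ is a summand of $\Phi_0(F)$. So $t^{2q}H(F')=0$, where $q$ does not depend on $N$.

If $m=3$, put $F^j=(F\otimes_QC)\langle z_1,\dots,z_j\rangle$. The exact sequences
$$0\to F^{j-1}\to F^j\xrightarrow{\partial/\partial z_j}F^j[2]\to0$$
show that removing one variable at most doubles the exponent. So in both cases $t^{2^{h+1}q}$ annihilates
$$H(F\otimes_QC)=H(N\otimes_Q^LB)\otimes_BC.$$
Since $C$ is faithfully flat over $B$, this proves the proposition.
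\end{proof}

\begin{proof}[Proof of Theorem \ref{th_ann}]
Lift $t$ to $Q$. Let $\Gamma$ be the alternating \v Cech complex of $\OO_Z$ for a finite cover by small open subsets. Intersections of small subsets are small. So by Proposition \ref{p_chart}, one power of $t$ annihilates $H(N\otimes^L_Q\Gamma)$ for all $N\in\gen M$.

The cone of $R\to\Gamma$ has bounded, finitely generated homology, and becomes zero when $t$ is inverted. So it is annihilated by a power of $t$ as an object of $D(Q)$. Consequently one power of $t$ annihilates $H(N\otimes^L_QR)$ for all $N\in\gen M$.

Finally, $N$ is a summand of $N\otimes_Q^LR$ in $D(Q)$. So this power of $t$ annihilates $H(N)$ for all $N\in\gen M$. It belongs to $\ann\gen M$ by Lemma \ref{l_ann}, and it does not belong to $\p$.
\end{proof}

\section{Excellent domains}\label{s_exc}

We can now answer the question of Elagin and Lunts in general.

\begin{theorem}\label{th_question}
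Let $R$ be a Noetherian domain.
\begin{enumerate}
\item If $R$ is lci, then no nonzero element annihilates the cohomology of all objects of a nonzero triangulated subcategory of $D^b(R)$.
\item Suppose that $R$ is excellent and not lci. Then there is a nonzero thick subcategory $\TT\subset D^b(R)$ such that $\ann\TT$ contains a power of every $f\in R$ for which $R_f$ is lci. In particular $\ann\TT\ne0$.
\end{enumerate}
\end{theorem}
\begin{proof}
1. We may pass to the thick closure. By (F1) and \eqref{eq_HN}, it contains $K(\m^j)$ for some maximal ideal $\m$ and all $j$. An element which annihilates all the modules $H^0(K(\m^j))=R/\m^j$ is zero by Krull's intersection theorem.

2. By (F2) there is a maximal ideal $\m$ such that $R_\m$ is not a complete intersection. By (F4), Theorem \ref{th_ann} applies to the completion $\hat R$ of $R_\m$ and gives an object $M$. Restriction of scalars is an $R$-linear equivalence between the subcategories of $D^b(\hat R)$ and $D^b(R)$ formed by the complexes supported at $\m$. Let $\TT$ be the image of $\gen M$.

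If $R_f$ is lci, then so is $\hat R_f$, by (F2) and excellence. So $f$ lies in every prime of $\hat R$ containing $\ann\gen M$, and a power of $f$ annihilates $\TT$. There is such an $f\ne0$, because the regular locus of $R$ is open and nonempty.
\end{proof}

\begin{theorem}\label{th_nonci}
Let $(R,\m,k)$ be an excellent local domain which is not a complete intersection. There are $n$ and $G\in D^b(R)$ with $\Supp G\ne\Spec R$ such that $\gen G_n$ contains a nonzero thick subcategory. If $R_\p$ is a complete intersection for all $\p\ne\m$, one can take $G=k$.
\end{theorem}
\begin{proof}
Take $\TT$ from Theorem \ref{th_question}(2) and a nonzero $f\in\ann\TT$. By (F5), $D^b(R)=\gen E_n$ for some $E$ and $n$. Put $G=E\otimes_RK(f)$, which is supported on $V(f)$. Each $N\in\TT$ is a summand of $N\otimes_RK(f)\in\gen G_n$.

Under the additional hypothesis, $\ann\TT$ contains a power of each element of $\m$. So $\USupp\TT=\{\m\}$ by Lemma \ref{l_usupp}, and $\TT$ is $k$-bounded by Theorem \ref{th_main}(2).
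\end{proof}

The last example shows that excellence cannot simply be omitted from Theorem \ref{th_question}(2).

\begin{example}\label{ex_lech}
A complete local ring of positive depth which contains a field is the completion of a Noetherian local domain \cite{Lec}. So there is a one-dimensional local domain $R$ with $\hat R=S[[t]]$, where $S=k[x,y]/(x,y)^2$. It is not a complete intersection.

Let $\TT\subset D^b(R)$ be a nonzero thick subcategory. Tensoring with $K(\m)$, we find a nonzero $N\in\TT$ supported at $\m$, which we view as a complex over $\hat R$. Let $N_j$ be the complex $N\otimes_kk[\tau]/(\tau^j)$, on which $\hat R$ acts through the $S$-algebra map $t\mapsto t+\tau$. It has a finite filtration with quotients $N$, so $N_j\in\TT$. The element $t^{j-1}$ acts on $H(N_j)$ as $(t+\tau)^{j-1}$, which is nonzero. Every nonzero element of $R$ divides a power of $t$ in $\hat R$. Hence $\ann\TT=0$.
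\end{example}

\begin{thebibliography}{BVdB}

\bibitem[Ao]{Ao} K.\,Aoki, \emph{Quasiexcellence implies strong generation}, J. Reine Angew. Math. 780 (2021).

\bibitem[Av1]{Av1} L.\,L.\,Avramov, \emph{Flat morphisms of complete intersections}, Soviet Math. Dokl. 16 (1975).

\bibitem[Av2]{Av2} L.\,L.\,Avramov, \emph{Infinite free resolutions}, in: Six lectures on commutative algebra, Progr. Math. 166, Birkh\"auser, 1998.

\bibitem[BVdB]{BVdB} A.\,Bondal, M.\,Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. 3 (2003).

\bibitem[BGP]{BGP} B.\,Briggs, E.\,Grifo, J.\,Pollitz, \emph{Constructing non-proxy small test modules for the complete intersection property}, arXiv:2009.11800.

\bibitem[BH]{BH} W.\,Bruns, J.\,Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge Univ. Press, 1998.

\bibitem[DGI]{DGI} W.\,Dwyer, J.\,P.\,C.\,Greenlees, S.\,Iyengar, \emph{Finiteness in derived categories of local rings}, Comment. Math. Helv. 81 (2006); arXiv:math/0404034.

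\bibitem[EL]{EL} A.\,Elagin, V.\,Lunts, \emph{Regular subcategories in bounded derived categories of affine schemes}, Sb. Math. 209 (2018); arXiv:1711.01492.

\bibitem[EGA]{EGA} A.\,Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, seconde partie}, Publ. Math. IH\'ES 24 (1965).

\bibitem[JL]{JL} D.\,A.\,Jorgensen, G.\,J.\,Leuschke, \emph{On the growth of the Betti sequence of the canonical module}, Math. Z. 256 (2007); arXiv:math/0603693.

\bibitem[Ki]{Ki} K.\,Kimura, \emph{On some problems concerning the growth of Betti numbers}, arXiv:2610.29309.

\bibitem[Ku]{Ku} E.\,Kunz, \emph{Almost complete intersections are not Gorenstein rings}, J. Algebra 28 (1974).

\bibitem[LO]{LO} P.\,Lank, N.\,Olander, \emph{Approximation by perfect complexes detects Rouquier dimension}, arXiv:2401.10146.

\bibitem[Lec]{Lec} C.\,Lech, \emph{A method for constructing bad Noetherian local rings}, in: Lecture Notes in Math. 1183, Springer, 1986.

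\bibitem[Let]{Let} J.\,C.\,Letz, \emph{Local to global principles for generation time over commutative noetherian rings}, arXiv:1906.06104.

\bibitem[Ne]{Ne} A.\,Neeman, \emph{The chromatic tower for $D(R)$}, Topology 31 (1992).

\bibitem[OS]{OS} S.\,Oppermann, J.\,\v S\v tov\'\i\v cek, \emph{Generating the bounded derived category and perfect ghosts}, Bull. Lond. Math. Soc. 44 (2012); arXiv:1006.3568.

\bibitem[Po]{Po} J.\,Pollitz, \emph{The derived category of a locally complete intersection ring}, Adv. Math. 354 (2019); arXiv:1805.07627.

\bibitem[SS]{SS} J.\,Steen, G.\,Stevenson, \emph{Strong generators in tensor triangulated categories}, Bull. Lond. Math. Soc. 47 (2015); arXiv:1409.0645.

\end{thebibliography}

\end{document}
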